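\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title[The optimality of Levenshtein's bound]
{The optimality of Levenshtein's bound in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(n,s)$ be Levenshtein's bound for spherical codes in $\mathbb R^n$
with inner products at most $s$. Let $\tau$ be its degree and $Q_j(n,s)$
its test functions. For all sufficiently large $n$ and every $s$, we
prove that
\[
Q_{\tau+3}(n,s)\ge0,\quad Q_{\tau+4}(n,s)\ge0
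\quad\Longrightarrow\quad Q_j(n,s)\ge0\ \text{ for all } j\ge1.
\]
In these dimensions, this confirms a conjecture of Boyvalenkov, Dragnev,
Hardin, Saff, and Stoyanova, and two explicit inequalities decide whether
$L(n,s)$ is the exact value of Delsarte's linear program. The bound first
fails to be optimal at $s\sim(12/n)^{1/4}$, and it is optimal for the last
time at $s\sim2n^{-1/4}$. For $n=3$ the implication is false, at a point
where $L(3,s)$ is not an integer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $n\ge3$, let $\mu$ be the probability measure on $[-1,1]$ with density
proportional to $(1-t^2)^{(n-3)/2}$. Let $P_j=P_j^{(n)}$ be its orthogonal
polynomials, normalised by $P_j(1)=1$. For $-1\le s<1$, write
\begin{equation}\label{eq:LP}
\LP(n,s)=\inf\frac{f(1)}{f_0},
\end{equation}
where $f=\sum_jf_jP_j$ runs over the polynomials with $f_0>0$, all
$f_j\ge0$, and $f\le0$ on $[-1,s]$. We determine, for all large $n$, the
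values of $s$ at which this infimum is given by Levenshtein's formula.

The number $\LP(n,s)$ bounds the size of a set of unit vectors in
$\mathbb R^n$ with pairwise inner products at most $s$ \cite{DGS,KL}.
Levenshtein found a feasible polynomial for every $n$ and $s$. His
polynomials give the kissing numbers in dimensions $8$ and $24$. In other
dimensions, Odlyzko and Sloane did better with polynomials of higher
degree \cite{OS}.

We recall the construction from \cite[Section~5]{Lev}; see also
\cite[Sections~2.3 and~2.4]{ULB}. For $k\ge1$, let $\xi_k$ and $\eta_k$ be
the largest zeros of the Jacobi polynomials of degree $k$ with parameters
$(\frac{n-1}2,\frac{n-3}2)$ and $(\frac{n-1}2,\frac{n-1}2)$, respectively.
Put $\eta_0=-1$. The intervals
\begin{equation}\label{eq:intervals}
I_{2k-1}=[\eta_{k-1},\xi_k],\quad I_{2k}=[\xi_k,\eta_k]
\end{equation}
cover $[-1,1)$. For $s\in I_\tau$ and $k=\lceil\tau/2\rceil$, there is a
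probability measure $\nu$ such that
\begin{equation}\label{eq:quadrature}
\int f\,d\nu=\int f\,d\mu,\quad \deg f\le\tau.
\end{equation}
It has positive masses at $1$ and at $k$ points
$-1\le\alpha_1<\cdots<\alpha_k=s$. It has no other mass, except possibly
at $-1$ when $\tau$ is even. We have $\alpha_1=-1$ precisely when
$\tau=2k-1$ and $s=\eta_{k-1}$. At a common endpoint of two intervals, the
two measures coincide. Levenshtein's bound is
\begin{equation}\label{eq:Lev}
\LP(n,s)\le L(n,s)=\frac1{\nu(\{1\})}.
\end{equation}
The function $L(n,\cdot)$ is continuous and strictly increasing. At the
left endpoint of $I_\tau$ it equals the Delsarte--Goethals--Seidel bound
for $\tau$-designs. In particular, $L(n,\eta_k)=2\binom{n+k-1}{k}$.

Boyvalenkov, Danev, and Bumova introduced the \emph{test functions}
\begin{equation}\label{eq:test}
Q_j(n,s)=\int P_j\,d\nu,\quad j\ge1,
\end{equation}
and proved that $\LP(n,s)=L(n,s)$ if and only if all of them are
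non-negative \cite[Theorem~3.1]{BDB}; see also \cite[Theorem~5.47]{Lev}.
They vanish for $j\le\tau$ and are non-negative for $j=\tau+1,\tau+2$.
Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova conjectured that the next
two test functions decide the signs of all the others
\cite[Conjecture~4.7]{ULB}. We prove this in all but finitely many
dimensions.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let
$n\ge n_0$, $\tau\ge1$, and $s\in I_\tau$. If
\begin{equation}\label{eq:hypothesis}
Q_{\tau+3}(n,s)\ge0\quad\text{and}\quad Q_{\tau+4}(n,s)\ge0,
\end{equation}
then $Q_j(n,s)\ge0$ for every $j\ge1$. Consequently, $\LP(n,s)=L(n,s)$ if
and only if \eqref{eq:hypothesis} holds.
\end{theorem}

The constant does not depend on $\tau$ or $s$. Condition
\eqref{eq:hypothesis} is made explicit in Corollary~\ref{cor:explicit}.
For example, when $n\ge n_0$, the bound is optimal at $\xi_k$ exactly for
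$n\ge k^2+2$, and at $\eta_k$ exactly for $n\ge k^2-1$.
Corollary~\ref{cor:thresholds} locates the transition from optimality to
non-optimality between $(12/n)^{1/4}$ and $2n^{-1/4}$.

One negative test function is enough to improve the bound. This direction
was studied in \cite{BDB}, where the sign of $Q_{2k+3}$ is analysed, and
the improvements were developed in \cite{Lifted}. Optimality requires
infinitely many inequalities. For given parameters, it can be reduced to
a finite computation by \cite[Theorem~5.2]{BDB} and its quantitative
version in \cite[Section~4]{ULB}. The authors of the conjecture later gave
a technique for verifying it and proved it under additional assumptions
\cite{Two}. Theorem~\ref{thm:main} needs no assumption other than
$n\ge n_0$, and it includes the critical degrees $\tau\sim2\sqrt n$.

Some restriction on the dimension is necessary.
Proposition~\ref{prop:small} shows that the implication holds in every
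dimension when $\tau\le2$, and that it fails for $n=\tau=3$. Two
limitations should be stated. Our proof uses compactness and gives no
numerical value of $n_0$, so the dimensions $4\le n<n_0$ are not decided
here for $\tau\ge3$. Also, the conjecture in \cite{ULB} is indexed by a
code cardinality $N=L(n,s)$. The theorem covers all these points, but the
counterexample has $L(3,s)=288/47$. It refutes the statement for real $s$,
and not its restriction to integer values of $L$.

The method comes from the work of Castillo and Sadigova on the lower
envelope of the $P_j$ \cite{CS}. For $\tau=1$, the inequalities $Q_j\ge0$
say that $P_j(s)\ge P_1(s)$, which is the first case of their theorem.
They write a three-term recurrence as a rotation followed by a contraction
and use the decay of an energy over two steps to control all late degrees.
This estimate remains effective near $t=\pm1$. We need that feature
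because the node $\alpha_1$ can be arbitrarily close to $-1$.

Section~\ref{sec:representations} represents the test functions by a
divided difference and by a contour integral. Section~\ref{sec:energy}
uses the energy to treat the degrees $j$ that are at least proportional
to $n$. Section~\ref{sec:intermediate} treats the degrees $j=o(n)$ with
$j-\tau$ large. For bounded $j-\tau$, the problem reduces to partial sums
of the exponential series, and Section~\ref{sec:completion} finishes the
proof. Section~\ref{sec:range} contains the consequences and the
counterexample.

\section{The quadrature and two representations}\label{sec:representations}

Put $k=\lceil\tau/2\rceil$ and $u=2k+n-2$, and abbreviate $L=L(n,s)$ and
$Q_j=Q_j(n,s)$. We use standard facts on orthogonal polynomials from
\cite[Chapters~3 and~4]{Szego}. The $P_j$ satisfy
\begin{equation}\label{eq:recurrence}
(j+n-2)P_{j+1}(t)=(2j+n-2)tP_j(t)-jP_{j-1}(t).
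\end{equation}
Their monic versions satisfy $p_{j+1}=tp_j-\beta_jp_{j-1}$ and
$p_j(1)=(1-\gamma_{j-1})p_{j-1}(1)$, where $\beta_0=0$ and
\begin{equation}\label{eq:coefficients}
\gamma_j=\frac{j}{2j+n-2},\quad
\beta_j=(1-\gamma_{j-1})\gamma_j
=\frac14-\frac{(n-2)(n-4)}{4(2j+n-2)(2j+n-4)}.
\end{equation}
Thus $\beta_j\le\gamma_j\le j/n$, and $\beta_j$ is non-decreasing when
$n\ge4$. The zeros of $p_j$ have modulus at most $2\sqrt{j/n}$. The sum of
the squares of its positive zeros is
\begin{equation}\label{eq:S}
S_j=\beta_1+\cdots+\beta_{j-1}=\frac{j(j-1)}{2(2j+n-4)}.
\end{equation}
Write $h_j=\int p_j^2\,d\mu$. A tilde indicates dimension $n+2$. The
$\tilde p_j$ are orthogonal for $(1-t^2)\,d\mu$, and
\begin{equation}\label{eq:derivative}
P_j'=\frac{j(j+n-2)}{n-1}\tilde P_{j-1}.
\end{equation}

\subsection{A parameter for the quadrature}

Define
\begin{equation}\label{eq:parameters}
c=-\sum_{i=1}^k\alpha_i,\quad x_i=\alpha_i^2,\quad
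A=\sum_{i=1}^kx_i,\quad d_i=\int t^i\,d(\nu-\mu).
\end{equation}

\begin{lemma}\label{lem:parameter}
As $s$ runs through $I_\tau$, the number $c$ is continuous and strictly
decreasing.
\begin{enumerate}
\item[(i)] If $\tau=2k-1$, then $c$ runs from $1$ to $\gamma_k$, and
\[
A=2S_k+c^2-2c\gamma_{k-1}.
\]
The pair $(d_{2k},d_{2k+1})$ is a positive multiple of
$(c-\gamma_k,\,c(1-c))$.
\item[(ii)] If $\tau=2k$, then $c$ runs from $\gamma_k$ to $0$, and
\[
A=2\tilde S_k+c^2.
\]
The pair $(d_{2k+1},d_{2k+2})$ is a positive multiple of
$(c,\,\tilde\beta_k-c^2)$, and $\tilde\beta_k>c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=2k-1$. By \eqref{eq:quadrature}, $p_0,\ldots,p_k$ are orthogonal
for $\nu$. The Jacobi matrix $J$ of $\nu$ therefore has order $k+1$ and
squared off-diagonal entries $\beta_1,\ldots,\beta_{k-1},g$, for some
$g>0$. Its diagonal is zero except for the last entry, which equals the
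trace $1-c$. The characteristic polynomial
\begin{equation}\label{eq:characteristic}
\omega=(t-1+c)p_k-gp_{k-1}
\end{equation}
vanishes at $1$, so $g=(1-\gamma_{k-1})c$. Computing the trace of $J^2$
gives $A$. Moreover,
\[
d_{2k}=\int p_k^2\,d(\nu-\mu)=h_{k-1}(g-\beta_k),\quad
d_{2k+1}=\int tp_k^2\,d(\nu-\mu)=h_{k-1}g(1-c).
\]
At every atom $t$ of $\nu$, Christoffel's formula gives
\begin{equation}\label{eq:christoffel}
\frac1{\nu(\{t\})}=\sum_{i=0}^{k-1}\frac{p_i(t)^2}{h_i}
+\frac{p_k(t)^2}{h_{k-1}g}.
\end{equation}
Taking $t=1$ shows that $c$ decreases continuously as $L$ increases.
Since $\omega(-1)=2(-1)^{k+1}(1-c)p_k(1)$, we have $c=1$ at
$s=\eta_{k-1}$. At $s=\xi_k$ we have $d_{2k}=0$, so $c=\gamma_k$.

Let $\tau=2k$. The measure $(1-t^2)\nu$ has $k$ atoms and agrees with
$(1-t^2)\mu$ through degree $2k-2$. Its Jacobi matrix $\tilde J$ has
squared off-diagonal entries $\tilde\beta_1,\ldots,\tilde\beta_{k-1}$ and
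diagonal $(0,\ldots,0,-c)$. This gives $A$ and
$\prod_i(t-\alpha_i)=\tilde p_k+c\tilde p_{k-1}$. Hence
$c=-\tilde p_k(s)/\tilde p_{k-1}(s)$, which decreases for $s>\eta_{k-1}$
and vanishes at $\eta_k$. Put $h=\int(1-t^2)\tilde p_{k-1}^2\,d\mu$. Then
\begin{align*}
d_{2k+1}&=\int(t^2-1)t\tilde p_{k-1}^2\,d(\nu-\mu)=hc,\\
d_{2k+2}&=\int(t^2-1)\tilde p_k^2\,d(\nu-\mu)=h(\tilde\beta_k-c^2).
\end{align*}
Finally,
$\tilde\beta_k=\gamma_k(k+n-1)/(u+2)>\gamma_k/2>\gamma_k^2$.
\end{proof}

For $j=\tau+1,\tau+2$, we have $p_j(1)Q_j=d_j$. The lemma thus recovers
the inequalities $Q_{\tau+1},Q_{\tau+2}\ge0$.

\subsection{Representations of the test functions}

Square brackets denote divided differences, with repeated nodes allowed.
For odd $j$, write $p_j(t)=tq_j(t^2)$ and
\begin{equation}\label{eq:Delta}
\Delta_j=q_j[x_1,\ldots,x_k,1].
\end{equation}

\begin{lemma}\label{lem:odd}
For every odd $j$,
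\begin{equation}\label{eq:odd}
p_j(1)Q_j=d_{2k+1}\Delta_j.
\end{equation}
Here $d_{2k+1}>0$ if $0<c<1$, and $d_{2k+1}=0$ if $c\in\{0,1\}$.
\end{lemma}

\begin{proof}
The functional $q\mapsto\int tq(t^2)\,d\nu$ vanishes on the multiples of
$(x-1)\prod_i(x-x_i)$ and on the polynomials of degree less than $k$. So
does the divided difference. On $x^k$ they take the values $d_{2k+1}$ and
$1$. The last assertion follows from Lemma~\ref{lem:parameter}.
\end{proof}

For the even degrees we need a second formula. If $\tau=2k-1$, put
\begin{equation}\label{eq:lambda-odd}
\Omega(z)=\prod_{i=1}^k(z-\alpha_i)^2,\quad
\lambda_1=uc-k,\quad \lambda_0=c\lambda_1+(1-c)(k+c).
\end{equation}
If $\tau=2k$, put
\begin{equation}\label{eq:lambda-even}
\Omega(z)=(z+1)\prod_{i=1}^k(z-\alpha_i)^2,\quad
\lambda_1=(u+1)c,\quad \lambda_0=(u+2)\tilde\beta_k+uc^2.
\end{equation}
In both cases $\lambda_1\ge0$ and $\lambda_0>0$. In the second case,
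\begin{equation}\label{eq:lambda-order}
\lambda_0-\lambda_1=(\gamma_k-c)(k+n-1-uc)\ge0.
\end{equation}
Write $\lambda(z)=\lambda_1z+\lambda_0$.

\begin{lemma}\label{lem:contour}
For every $j\ge1$,
\begin{equation}\label{eq:contour}
LQ_j=\frac1{2\pi\mathrm i}\oint_{|z|=2}\tilde P_{j-1}(z)
\frac{\lambda(z)\Omega(1)}{\lambda(1)\Omega(z)}\frac{dz}{z-1}.
\end{equation}
The poles of the integrand lie among the atoms of $\nu$, and the residue
at an atom $t$ is $L\nu(\{t\})P_j(t)$.
\end{lemma}

\begin{proof}
Consider the rational function
\[
Z(z)=\int\left(\frac{(n-1)t}{z-t}-\frac{1-t^2}{(z-t)^2}\right)d\nu(t).
\]
For a polynomial $f$, the residue of $fZ$ at an atom $t$ is
\begin{equation}\label{eq:residue}
\nu(\{t\})\bigl((n-1)tf(t)-(1-t^2)f'(t)\bigr).
\end{equation}
The expression in parentheses has $\mu$-integral zero, by integration by
parts. Taking $f=z^i$, we find that the coefficient of $z^{-i-1}$ in the
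expansion of $Z$ at infinity is $(n-1+i)d_{i+1}-id_{i-1}$. It vanishes for
$i<\tau$. The polynomial $(z-1)\Omega(z)$ has degree $\tau+2$ and clears
the poles of $Z$. If $N_1$ is the sum of its zeros, it follows that
\[
(z-1)\Omega(z)Z(z)=(n-1+\tau)d_{\tau+1}(z-N_1)+(n+\tau)d_{\tau+2}.
\]
Here $N_1=1-2c$ for odd $\tau$ and $N_1=-2c$ for even $\tau$. By
Lemma~\ref{lem:parameter}, the right-hand side is a positive multiple of
$\lambda(z)$. The residue of $Z$ at $1$ is $(n-1)/L$, so
\[
Z(z)=\frac{n-1}{L}\,
\frac{\lambda(z)\Omega(1)}{\lambda(1)\Omega(z)(z-1)}.
\]
For $f=P_j'$, the differential equation of $P_j$ turns \eqref{eq:residue}
into $j(j+n-2)\nu(\{t\})P_j(t)$. Now use \eqref{eq:derivative}.
\end{proof}

For $j>\tau$, put $m=j-\tau-1$. Define the series
$H(w)=\sum_{i\ge0}H_iw^i$, which depends on $j$, by
\begin{equation}\label{eq:H}
\frac{\tilde p_{j-1}(z)}{(z-1)\Omega(z)}=z^{m-2}H(1/z).
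\end{equation}
Expanding \eqref{eq:contour} at infinity shows that $Q_j$ is a positive
multiple of
\begin{equation}\label{eq:V}
V_j=\lambda_1H_m+\lambda_0H_{m-1},\quad H_{-1}=0.
\end{equation}

\subsection{Regular sequences}

We call a sequence of triples $(n,\tau,s)$ with $s\in I_\tau$
\emph{regular} if $\tau$ has constant parity, $c<1$, and
\begin{equation}\label{eq:regular}
n\to\infty,\quad \frac{k^2}{n}\to\kappa<\infty,\quad c\to c_*.
\end{equation}
Then $\alpha_1>-1$. If $\tau$ is even, then $c_*=0$. In
Sections~\ref{sec:energy}--\ref{sec:completion}, limits and the word
``eventually'' refer to such a sequence, and the degree $j$ may vary
along it.

\begin{lemma}\label{lem:nodes}
Along a regular sequence,
\begin{equation}\label{eq:nodes}
\max_{i\ge2}|\alpha_i|\to0,\quad \sum_{i\ge2}\alpha_i\to0,\quad
\alpha_1\to-c_*,\quad \sum_{i\ge2}x_i\to\kappa.
\end{equation}
\end{lemma}

\begin{proof}
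For odd $\tau$, the zeros $\zeta_1<\cdots<\zeta_k$ of $p_k$ separate the
atoms of $\nu$. Thus $\zeta_{i-1}<\alpha_i<\zeta_i$ for $i\ge2$. Since
$\sum_i\zeta_i=0$, the first two quantities have modulus at most
$\zeta_k\le2\sqrt{k/n}$. For even $\tau$, every $|\alpha_i|$ is at most
$\lVert\tilde J\rVert\le2\sqrt{k/n}+k/n$, and $\sum_i\alpha_i=-c\to0$.
In both cases the third limit follows from the second. The fourth follows
because $A\to\kappa+c_*^2$ by Lemma~\ref{lem:parameter}.
\end{proof}

\section{An energy bound and the large degrees}\label{sec:energy}

The next lemma adapts the two-step estimate from the proof of
\cite[Lemma~3.1]{CS}. The rotation form \eqref{eq:rotation} and the
identity \eqref{eq:two-step} are taken from there. We apply them to
\eqref{eq:recurrence} and keep track of the dimension.

\begin{lemma}\label{lem:energy}
For $n\ge3$, $j\ge1$, and $-1\le t\le1$,
\begin{equation}\label{eq:energy-bound}
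|P_j^{(n)}(t)|\le
\left(1+\frac{j-1}{n-1}\right)^{-(n-2)(1-|t|)/4}.
\end{equation}
\end{lemma}

\begin{proof}
We may suppose that $0\le t<1$. Put $y=1-t$, $\sigma=\sqrt{1-t^2}$,
$\rho_i=i/(i+n-2)$, and $\delta_i=1-\rho_i^2$. Let $z_0=0$ and
$z_i=tP_i-P_{i-1}$ for $i\ge1$. Then \eqref{eq:recurrence} reads
\begin{equation}\label{eq:rotation}
\begin{pmatrix}\sigma P_{i+1}\\ z_{i+1}\end{pmatrix}
=\begin{pmatrix}t&\sigma\\ -\sigma&t\end{pmatrix}
\begin{pmatrix}\sigma P_i\\ \rho_iz_i\end{pmatrix},\quad i\ge0.
\end{equation}
The energy $E_i=\sigma^2P_i^2+z_i^2$ therefore satisfies $E_0=\sigma^2$
and $E_{i+1}=E_i-\delta_iz_i^2$. Expanding the squares gives
\begin{equation}\label{eq:two-step}
z_i^2+z_{i+1}^2-yE_i
=ty\left(\sigma P_i-\frac{\sigma\rho_i}{y}z_i\right)^2
+t\delta_iz_i^2\ge0.
\end{equation}
As $\delta_i\ge\delta_{i+1}$, we obtain
$E_{i+2}\le(1-y\delta_{i+1})E_i$. Let $M=\lfloor j/2\rfloor$. Since
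$\delta_i\ge1-\rho_i$,
\[
\sum_{i=0}^{M-1}\delta_{2i+1}\ge\sum_{i=0}^{M-1}\frac{n-2}{2i+n-1}
\ge\frac{n-2}{2}\log\left(1+\frac{2M}{n-1}\right).
\]
The result follows from $\sigma^2P_j^2\le E_j\le E_{2M}$ and $2M\ge j-1$.
\end{proof}

We also need the elementary bound
\begin{equation}\label{eq:simplex}
P_j(t)\ge-\frac1{n-1},\quad 0\le t\le1.
\end{equation}
Indeed, there are $n$ unit vectors in $\mathbb R^n$ with all pairwise
inner products equal to $t$. Since $P_j$ is positive definite on the
sphere, $n+n(n-1)P_j(t)\ge0$.

\begin{proposition}\label{prop:large}
Along a regular sequence, suppose that $\liminf j/n>0$. Then $Q_j\ge0$
eventually.
\end{proposition}

\begin{proof}
Put
\[
\Lambda=\frac{n-2}{4}\log\left(1+\frac{j}{2n}\right),\quad
\varepsilon=e^{-\Lambda/5}.
\]
Since $k=O(\sqrt n)$, both $k\log n$ and $k\log j$ are $o(\Lambda)$. In
particular, $n^k\varepsilon\to0$. By \eqref{eq:derivative}, the $r$th
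derivative of $P_j$ is $P_{j-r}^{(n+2r)}$ times a positive constant that
is at most $j^{2r}$. For $r\le2k$, we eventually have
$(j-r-1)/(n+2r-1)\ge j/(2n)$. Lemma~\ref{lem:energy} then gives
\begin{equation}\label{eq:decay}
|P_j(t)|\le e^{-\Lambda(1-|t|)}\quad(|t|\le1),\quad
\left|\frac{d^rP_j}{dt^r}(t)\right|\le\varepsilon
\quad(|t|\le\tfrac34,\ 0\le r\le2k).
\end{equation}
We may also assume that the zeros of $p_1,\ldots,p_k$ and the nodes
$\alpha_2,\ldots,\alpha_k$ lie in $[-1/4,1/4]$. Write $a=|\alpha_1|$ and
$y=1-a>0$. The case $a>3/4$ can occur only for odd $\tau$, apart from
finitely many terms of the sequence.

\smallskip
\noindent\emph{Even degrees.}
Consider the contribution of each atom to $LQ_j=L\int P_j\,d\nu$. The
atom $1$ contributes $1$, and an atom at $-1$ contributes a non-negative
amount. The atoms in $[-3/4,3/4]$ contribute at most
$L\varepsilon\le2n^k\varepsilon\to0$ in modulus.

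It remains to consider $\alpha_1$ when $a>3/4$. For each zero $\zeta$ of
$p_i$, $i\le k$, we have $0<(1-\zeta)/(a-\zeta)\le1+2y$. Comparing
\eqref{eq:christoffel} at $1$ and at $\alpha_1$ gives
\[
L\nu(\{\alpha_1\})\le\max_{i\le k}P_i(a)^{-2}\le e^{4ky}.
\]
If $ky\le1$, the contribution of $\alpha_1$ is at least $-e^4/(n-1)$ by
\eqref{eq:simplex}. If $ky>1$, its modulus is at most
$e^{(4k-\Lambda)y}\le e^{4-\Lambda/k}\to0$ by \eqref{eq:decay}. Thus
$LQ_j\ge1-o(1)$.

\smallskip
\noindent\emph{Odd degrees.}
Put $R=q_j/q_j(1)$, so that $P_j(t)=tR(t^2)$. By Lemma~\ref{lem:odd}, it
suffices to show that $D=R[x_1,\ldots,x_k,1]$ is positive. The divided
difference of $R$ at $r$ of the points $x_i$ equals that of $P_j$ at the
corresponding $2r$ points $\pm\alpha_i$, since both are the same
coefficient of an interpolating polynomial. If these points lie in
$[-3/4,3/4]$, its modulus is at most $\varepsilon$, by \eqref{eq:decay}
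and the mean value theorem for divided differences.

If $a\le3/4$, Newton's interpolation formula at $x=1$ gives
\[
\left|1-D\prod_{i=1}^k(1-x_i)\right|\le k\varepsilon<1,
\]
so $D>0$. Suppose that $a>3/4$. Put $\phi(x)=\prod_{i\ge2}(x-x_i)$, and
let $T$ be the remainder of $R$ modulo $\phi$. Then
\begin{equation}\label{eq:split}
D=(R/\phi)[x_1,1]-(T/\phi)[x_1,1].
\end{equation}
On $[x_1,1]$, each factor of $\phi$ lies in $[1/2,1]$, and Newton's form
of $T$ gives $|T|\le k\varepsilon$ and $|T'|\le k^2\varepsilon$. The last
term in \eqref{eq:split} therefore has modulus at most
$3k^22^k\varepsilon\to0$. Also $\phi(1)/\phi(x_1)\le e^{4ky}$, because
$1-x_1\le2y$. Once $\Lambda\ge4k+6$, the first bound in \eqref{eq:decay}
and the inequality $a\ge e^{-2y}$ give
\[
|R(x_1)|\frac{\phi(1)}{\phi(x_1)}\le\frac{e^{(4k-\Lambda)y}}{a}
\le a^2=x_1.
\]
Consequently,
\[
(R/\phi)[x_1,1]=\frac{1-R(x_1)\phi(1)/\phi(x_1)}{\phi(1)(1-x_1)}\ge1,
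\]
and $D\ge1-o(1)$.
\end{proof}

\section{The intermediate degrees}\label{sec:intermediate}

For $j=o(n)$, the zeros of $p_j$ and the nodes $\alpha_2,\ldots,\alpha_k$
all tend to zero. We collect them in the functions
\begin{equation}\label{eq:Phi-Psi}
\Phi(w)=\frac{w^{j-1}\tilde p_{j-1}(1/w)}{\prod_{i\ge2}(1-\alpha_iw)^2},
\quad
\Psi(w)=\frac{w^{(j-1)/2}q_j(1/w)}{\prod_{i\ge2}(1-x_iw)},
\end{equation}
where the second is defined for odd $j$. Both equal $1$ at $w=0$. Recall
that $m=j-\tau-1$.

\begin{lemma}\label{lem:logarithmic}
Along a regular sequence, let $j>\tau$ and $j=o(n)$. On every fixed disc,
$\Phi$ and $\Psi$ are eventually analytic and without zeros, and
\begin{equation}\label{eq:logarithmic}
\frac{\Phi'(w)}{\Phi(w)}=-2\kappa w+o(m+1),\quad
\frac{\Psi'(w)}{\Psi(w)}=-\kappa+o(m+1)
\end{equation}
uniformly on that disc.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $S_\tau\to2\kappa$ and
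$0\le S_j-S_\tau\le(m+1)j/n$. Hence $S_j=2\kappa+o(m+1)$, and the same
holds for $\tilde S_{j-1}$. The numerators in \eqref{eq:Phi-Psi} are
$\prod(1-\zeta^2w^2)$ and $\prod(1-\zeta^2w)$, taken over the positive
zeros of $\tilde p_{j-1}$ and of $p_j$, respectively. These zeros are at
most $2\sqrt{j/n}\to0$. The logarithmic derivatives of the numerators are
thus $-2w\tilde S_{j-1}(1+o(1))$ and $-S_j(1+o(1))$. By
Lemma~\ref{lem:nodes}, the denominators contribute
\[
2\sum_{i\ge2}\left(\alpha_i+\frac{x_iw}{1-\alpha_iw}\right)\to2\kappa w,
\quad
\sum_{i\ge2}\frac{x_i}{1-x_iw}\to\kappa.
\]
Adding the contributions proves \eqref{eq:logarithmic}.
\end{proof}

\begin{proposition}\label{prop:intermediate}
Along a regular sequence, suppose that $j=o(n)$ and $m\to\infty$. Then
$Q_j\ge0$ eventually.
\end{proposition}

\begin{proof}
Fix $r\in(0,1)$ different from $c_*$ and $c_*^2$. By
Lemma~\ref{lem:logarithmic}, the logarithmic derivatives of $\Phi$ and
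$\Psi$ are $o(m)$ on $|w|\le1/r$.

Let $j$ be even. The integrand in \eqref{eq:contour} equals
\[
z^{j-2k+1}\,\frac{\Phi(1/z)}{\Phi(1)}\,\frac{\lambda(z)}{\lambda(1)}\,
\frac{(1-\alpha_1)^2}{(z-\alpha_1)^2(z-1)},
\]
multiplied by $2/(z+1)$ if $\tau$ is even. On $|z|=r$ we have
$|\lambda(z)|\le\lambda(1)$, and $|z-\alpha_1|$ is eventually bounded
below. The integral over this circle is therefore $O(r^me^{o(m)})=o(1)$.
The residue at $1$ is $1$. Any other residue outside the circle has the
form $L\nu(\{t\})P_j(t)$ with $|t|>r$. It is eventually non-negative,
because $j$ is even and the zeros of $P_j$ tend to zero. Hence
$LQ_j\ge1-o(1)$.

Let $j=2k+1+2l$, so that $l=m/2+O(1)$. The contour formula for divided
differences gives
\begin{equation}\label{eq:Delta-contour}
\Delta_j=\frac1{2\pi\mathrm i}\oint_{|x|=2}
\frac{x^{l+1}\Psi(1/x)}{(x-1)(x-x_1)}\,dx.
\end{equation}
Divide by $\Psi(1)>0$ and put $G(x)=x^{l+1}\Psi(1/x)/\Psi(1)$. As before,
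the integral over $|x|=r$ tends to zero. If $x_1<r$, the only residue
between the two circles is $1/(1-x_1)\ge1$. If $x_1>r$, the two residues
have sum $(1-G(x_1))/(1-x_1)$. This is also at least $1$, since
\[
G(x_1)\le x_1^{l+1}e^{o(l)(1-x_1)}\le x_1e^{(o(l)-l)(1-x_1)}\le x_1
\]
eventually. Thus $\Delta_j>0$, and Lemma~\ref{lem:odd} applies.
\end{proof}

\section{The first degrees and completion}\label{sec:completion}

We now let $j-\tau$ be constant. Put
\begin{equation}\label{eq:partial-sums}
e_l(x)=\sum_{i=0}^l\frac{(-x)^i}{i!}.
\end{equation}
By Taylor's theorem, $e_l(x)>0$ for even $l$ and $x\ge0$. For $0\le x\le1$
the terms alternate and do not increase in modulus, so
\begin{equation}\label{eq:third}
e_1(x)\ge0,\quad e_l(x)\ge e_3(x)\ge\frac13\quad(l\ge2).
\end{equation}

\begin{lemma}\label{lem:limits}
Fix $l\ge1$. The following limits hold along a regular sequence.
\begin{enumerate}
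\item[(a)] If $j=2k+1+2l$, then
\[
\Delta_j\to\sum_{i=0}^lc_*^{2(l-i)}e_i(\kappa).
\]
For $l=1$, the limit is $1+c_*^2-\kappa$.
\item[(b)] If $\tau=2k-1$, $c_*>0$, and $j=2k+2l$, then
\[
\frac{V_j}{\lambda_1}\to
\frac{e_l(\kappa)+c_*^{2l+1}e_l(\kappa/c_*^2)}{1+c_*}.
\]
For $l=1$, the limit is $1-c_*+c_*^2-\kappa$.
\item[(c)] If $\tau=2k-1$, $c_*=0$, and $j=2k+2l$, then
$H_m\to e_l(\kappa)$ and $H_{m-1}\to e_{l-1}(\kappa)$.
\item[(d)] If $\tau=2k$ and $j=2k+2+2l$, then
$V_j/\lambda_0\to e_l(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:logarithmic} gives $\Phi(w)\to e^{-\kappa w^2}$ and
$\Psi(w)\to e^{-\kappa w}$ locally uniformly. By \eqref{eq:Delta-contour},
$\Delta_j$ is the coefficient of $w^l$ in $\Psi(w)/((1-w)(1-x_1w))$. This
proves (a).

For odd $\tau$, we have $m=2l$ and, near $w=0$,
\[
H(w)=\frac{\Phi(w)}{(1-w)(1-\alpha_1w)^2}
\to\frac{e^{-\kappa w^2}}{(1-w)(1+c_*w)^2}.
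\]
This proves (c). If $c_*>0$, then $\lambda_0/\lambda_1\to c_*$ by
\eqref{eq:lambda-odd}. So $V_j/\lambda_1$ tends to the coefficient of
$w^{2l}$ in $e^{-\kappa w^2}/((1-w)(1+c_*w))$. The coefficient of $w^{2i}$
in $1/((1-w)(1+c_*w))$ is $(1+c_*^{2i+1})/(1+c_*)$, and (b) follows.

For even $\tau$, we have $m=2l+1$ and $H(w)\to e^{-\kappa w^2}/(1-w^2)$.
Hence $H_m\to0$ and $H_{m-1}\to e_l(\kappa)$. Since
$0\le\lambda_1\le\lambda_0$ by \eqref{eq:lambda-order}, we obtain (d).
\end{proof}

The hypothesis of the theorem restricts $\kappa$ to the range in which
\eqref{eq:third} applies.

\begin{lemma}\label{lem:kappa}
Consider any sequence of triples with $n\to\infty$ and $c<1$ for which
\eqref{eq:hypothesis} holds. Then $\limsup k^2/n\le1$.
\end{lemma}

\begin{proof}
For even $\tau$, Lemma~\ref{lem:low-even} in the appendix gives
$n\ge k^2-1$. Let $\tau=2k-1$, so that $Q_{2k+2}\ge0$ and
$Q_{2k+3}\ge0$. Since $q_{2k+3}(x)=x^{k+1}-S_{2k+3}x^k+\cdots$, we have
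\begin{equation}\label{eq:first-odd}
\Delta_{2k+3}=1+A-S_{2k+3}.
\end{equation}
Lemmas~\ref{lem:parameter} and~\ref{lem:odd} give $S_{2k+3}-2S_k\le2$.
For $n\ge4$, the left-hand side is non-decreasing in $k$, as its increment
is $\beta_{2k+3}+\beta_{2k+4}-2\beta_k$. At $k=\lceil2\sqrt n\rceil$ it
tends to $4$. Hence $k\le2\sqrt n$ eventually, and it suffices to consider
regular subsequences. Apply Lemma~\ref{lem:limits} with $l=1$. If $c_*=0$,
part (a) gives $\kappa\le1$. If $c_*>0$, part (b) gives
$\kappa\le1-c_*+c_*^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are triples $(n,\tau,s)$ with $n\to\infty$ which
satisfy \eqref{eq:hypothesis} and have $Q_j<0$ for some $j$.

We may assume that $c<1$. Indeed, $c=1$ means that $\tau=2k-1$ and
$s=\eta_{k-1}$. If $k=1$, then $\nu=(\delta_1+\delta_{-1})/2$ and all
$Q_j\ge0$. If $k\ge2$, then $s$ also belongs to $I_{2k-2}$. The test
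functions of odd degree vanish there, so \eqref{eq:hypothesis} is the
condition $Q_{2k+2}\ge0$ for either choice of $\tau$. We choose
$\tau=2k-2$.

Necessarily $j\ge\tau+5$. By Lemma~\ref{lem:kappa}, we can pass to a
regular subsequence with $\kappa\le1$. Propositions~\ref{prop:large}
and~\ref{prop:intermediate} show that $j-\tau$ is bounded along it, so we
may take $j-\tau$ constant. One of the four cases of
Lemma~\ref{lem:limits} then applies, with $l\ge2$.

In cases (a) and (d), the limit is at least $1/3$ by \eqref{eq:third}.
In case (b), the term $c_*^{2l+1}e_l(\kappa/c_*^2)$ is positive for even
$l$. For odd $l\ge3$, it equals
\[
c_*^{2l+1}e_{l-1}(\kappa/c_*^2)-\frac{c_*\kappa^l}{l!}\ge-\frac16.
\]
The limit is therefore positive for every $l\ge2$. In case (c) with
$l\ge3$, both $H_m$ and $H_{m-1}$ have positive limits, so $V_j>0$
eventually.

There remains case (c) with $l=2$, where the limit $1-\kappa$ of $H_3$ may
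vanish. Here $H_4\to e_2(\kappa)>0$. Eventually $c\le1/2$, and then
$Q_{2k+3}\ge0$ implies $H_3>0$ by Lemma~\ref{lem:low-odd}. So $V_j>0$
again.

Each case contradicts $Q_j<0$. This proves the first assertion. The second
follows from the criterion of \cite{BDB} recalled in
Section~\ref{sec:intro}.
\end{proof}

\section{The range of optimality}\label{sec:range}

We say that Levenshtein's bound is \emph{optimal} at $s$ if
$\LP(n,s)=L(n,s)$. Theorem~\ref{thm:main}, formula \eqref{eq:first-odd},
and the two lemmas of the appendix give the following list. The number
$A$ is the quadratic polynomial in $c$ from Lemma~\ref{lem:parameter}.

\begin{corollary}\label{cor:explicit}
Let $n\ge n_0$ and $k\ge1$.
\begin{enumerate}
\item[(i)] The bound is optimal at $\xi_k$ if and only if $n\ge k^2+2$,
and at $\eta_k$ if and only if $n\ge k^2-1$.
\item[(ii)] In the interior of $I_{2k}$, it is optimal everywhere if
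$n\ge k^2+4$ and nowhere if $n\le k^2+2$. If $n=k^2+3$, it is optimal
exactly where
\[
c^2\ge\frac{2k-2}{(k+1)^2(k^2+4k+5)}.
\]
\item[(iii)] In the interior of $I_{2k-1}$, it is optimal exactly where
$1+A\ge S_{2k+3}$ and
\[
(uc-k)\bigl(2c(1-c)+A-\tilde S_{2k+1}\bigr)+(u+1)c(1-c)(1-2c)\ge0.
\]
\end{enumerate}
\end{corollary}

Part (i) also applies to designs. Let $s$ be the left endpoint of $I_\tau$,
and suppose that all test functions are non-negative there. If $f\ge0$ on
$[-1,1]$ and $f_j\le0$ for $j>\tau$, then $f(1)/L\le\int f\,d\nu\le f_0$.
Hence, for $n\ge n_0$, the linear program for designs cannot improve the
Delsarte--Goethals--Seidel bound when $\tau=2k$ and $n\ge k^2+2$, or when
$\tau=2k+1$ and $n\ge k^2-1$.

\begin{corollary}\label{cor:thresholds}
Let $s_-(n)$ be the infimum of the points at which the bound is not
optimal, and let $s_+(n)$ be the supremum of those at which it is optimal.
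Then
\begin{equation}\label{eq:thresholds}
\lim_{n\to\infty}n^{1/4}s_-(n)=12^{1/4},\quad
\lim_{n\to\infty}n^{1/4}s_+(n)=2.
\end{equation}
\end{corollary}

\begin{proof}
If $k\to\infty$ and $k=o(n)$, then $\eta_k\sim2\sqrt{k/n}$. The upper
bound was noted in Section~\ref{sec:representations}. The principal
submatrix formed by the last $r$ rows of the Jacobi matrix of $\tilde p_k$
gives $\eta_k\ge2\tilde\beta_{k-r}^{1/2}\cos(\pi/(r+1))$, and $r$ can be
taken arbitrarily large.

The bound is optimal at $\eta_k$ for $k=\lfloor\sqrt n\rfloor$ and
$n\ge n_0$. By Lemma~\ref{lem:kappa}, optimality requires
$k^2\le(1+o(1))n$. This gives the second limit.

Fix $\theta<3/4$ and let $k^2\le\theta n$. For large $n$, the bound is
optimal on $I_{2k}$ by Corollary~\ref{cor:explicit}. For $\tau=2k-1$, the
limits in Lemma~\ref{lem:limits}(a)--(c) with $l=1$ are positive along
every regular sequence with $\kappa\le\theta$, because
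$1-c_*+c_*^2\ge3/4$. By compactness, \eqref{eq:hypothesis} holds
throughout $I_{2k-1}$ for all large $n$. If instead $\theta>3/4$, take
$k=\lceil\sqrt{\theta n}\rceil$, $\tau=2k-1$, and $c=1/2$. Then
Lemma~\ref{lem:limits}(b) gives $Q_{2k+2}<0$ for large $n$. The first
failure thus occurs at $k\sim\sqrt{3n}/2$, which gives the first limit.
\end{proof}

Finally, we consider small dimensions. With $s$ allowed to be any point of
$I_\tau$, the conjecture of \cite{ULB} takes the following form.

\begin{question}\label{question}
Let $n\ge3$ and $s\in I_\tau$. Does \eqref{eq:hypothesis} imply that
$Q_j(n,s)\ge0$ for every $j\ge1$?
\end{question}

\begin{proposition}\label{prop:small}
The answer to Question~\ref{question} is affirmative for $\tau\le2$ in
every dimension. It is negative for $n=\tau=3$.
\end{proposition}

\begin{proof}
By \cite[Theorem~1.1]{CS}, we have $P_j\ge P_1$ on $I_1=[-1,\xi_1]$ and
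$P_j\ge P_2$ on $[\xi_1,\xi_2]\supset I_2=[-1/n,0]$, for all $j$. For
$\tau=1$, this gives $Q_j=Q_j-Q_1=\nu(\{s\})(P_j(s)-s)\ge0$. For $\tau=2$
and even $j$, it gives $Q_j=Q_j-Q_2=\nu(\{s\})(P_j(s)-P_2(s))\ge0$.

For $\tau=2$ and odd $j$, we again have $Q_j=\nu(\{s\})(P_j(s)-s)$, with
$s\le0$. In dimension $4$,
\[
|P_j(\cos\theta)|=\frac{|\sin(j+1)\theta|}{(j+1)|\sin\theta|}
\le\frac{|\sin2\theta|}{2|\sin\theta|}=|\cos\theta|.
\]
For $n>4$, the polynomial $P_j^{(n)}$ is a convex combination of the
$P_i^{(4)}$ with odd $i$ \cite[(18.18.16)]{DLMF}. So $|P_j(s)|\le|s|$ and
$Q_j\ge0$ for all $n\ge4$. If $n=3$, Lemma~\ref{lem:low-even} shows that
\eqref{eq:hypothesis} can hold only at the endpoints of $I_2$. The left
one lies in $I_1$, and at the right one the odd test functions vanish.

Now let $n=\tau=3$ and $c=47/50$. By \eqref{eq:characteristic} and
\eqref{eq:christoffel},
\[
\omega(t)=t^3-\frac3{50}t^2-\frac{24}{25}t+\frac1{50},\quad
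s=\frac{\sqrt{2409}-47}{100},\quad L=\frac{288}{47}.
\]
The numbers $M_i=3\int t^i\,d\nu$ satisfy $M_0=3$, $M_1=0$, $M_2=1$, and
\[
M_{i+3}=0.06M_{i+2}+0.96M_{i+1}-0.02M_i.
\]
This gives $M_3=0$ and the exact values
\begin{align*}
M_4&=0.96,& M_5&=0.0376,& M_6&=0.923856,\\
M_7&=0.07232736,& M_8&=0.8904894016,& M_9&=0.104386509696,
\end{align*}
together with $M_{10}=0.85968646891776$. The $P_j$ are the Legendre
polynomials, and we obtain
\begin{align*}
48Q_6&=231M_6-315M_4+90=1.010736,\\
48Q_7&=429M_7-693M_5=4.97163744,\\
768Q_{10}&=46189M_{10}-109395M_8+90090M_6-30030M_4+3276<-29.
\end{align*}
Thus \eqref{eq:hypothesis} holds strictly, but $Q_{10}<0$.
\end{proof}

\appendix
\section{Three low degrees}\label{app:low}

The identities below hold for every $n\ge3$. As mentioned in the
introduction, the sign of $Q_{2k+3}$ was already studied in \cite{BDB}.
We derive here the forms that we use.

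Let $N_r$ be the sum of the $r$th powers of the zeros of
$(z-1)\Omega(z)$. Newton's identities and \eqref{eq:H} give
\begin{equation}\label{eq:newton}
\begin{aligned}
H_1&=N_1,\quad H_2=\frac{N_1^2+N_2}{2}-\tilde S_{j-1},\\
H_3&=\frac{N_1^3+3N_1N_2+2N_3}{6}-N_1\tilde S_{j-1}.
\end{aligned}
\end{equation}
Put $B=1+A-\tilde S_{2k+3}$. Since $\tilde S_{2k+3}<S_{2k+3}$, formula
\eqref{eq:first-odd}, which holds for both parities of $\tau$, and
Lemma~\ref{lem:odd} show that
\begin{equation}\label{eq:B}
B>0\quad\text{if}\quad 0<c<1\ \text{ and }\ Q_{2k+3}\ge0.
\end{equation}

\begin{lemma}\label{lem:low-odd}
Let $\tau=2k-1$. Then
\begin{equation}\label{eq:V-odd}
V_{2k+2}=(uc-k)\bigl(2c(1-c)+A-\tilde S_{2k+1}\bigr)+(u+1)c(1-c)(1-2c).
\end{equation}
If $c\le1/2$ and $Q_{2k+3}\ge0$, then $H_3>0$ for $j=2k+4$.
\end{lemma}

\begin{proof}
The traces of $J$, $J^2$, and $J^3$ give
\[
N_1=1-2c,\quad N_2=1+2A,\quad N_3=1-2c^3-6c(1-c)\gamma_{k-1}.
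\]
Since $\lambda_0=(u+1)c(1-c)-(1-2c)\lambda_1$, substituting
\eqref{eq:newton} into $\lambda_1H_2+\lambda_0H_1$ gives
\eqref{eq:V-odd}. Next,
$N_1^3+2N_3=3N_1+12c(1-c)(c-\gamma_{k-1})$. For $j=2k+4$, this yields
\[
H_3=(1-2c)B+2c(1-c)(c-\gamma_{k-1}).
\]
The first term is non-negative by \eqref{eq:B}. The second is positive
because $c\ge\gamma_k>\gamma_{k-1}$.
\end{proof}

\begin{lemma}\label{lem:low-even}
Let $\tau=2k$. If $c=0$, then \eqref{eq:hypothesis} is equivalent to
$n\ge k^2-1$. If $c>0$, it is equivalent to
\begin{equation}\label{eq:even-criterion}
c^2\ge\frac{(k^2+3-n)n+2k-2}{u(4k+n+2)}.
\end{equation}
This inequality holds for all $c$ if $n\ge k^2+4$. It holds at
$c=\gamma_k$ if and only if $n\ge k^2+2$. For $n=k^2+2$, it holds at no
other point of $(0,\gamma_k]$.
\end{lemma}

\begin{proof}
The traces of the powers of $\tilde J$ give
\[
N_1=-2c,\quad N_2=2+2A,\quad N_3=-2c^3-6c\tilde\beta_{k-1}.
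\]
For $j=2k+4$, we therefore have $H_2=B+2c^2$ and
$H_3=-2c(B+c^2+\tilde\beta_{k-1})$. By \eqref{eq:lambda-even},
\begin{equation}\label{eq:V-even}
V_{2k+4}=(u+2)(\tilde\beta_k-c^2)B
+2c^2\bigl(\tilde\beta_k-c^2+(u+1)(\tilde\beta_k-\tilde\beta_{k-1})\bigr).
\end{equation}
If $c=0$, then $Q_{2k+3}=0$, and $Q_{2k+4}$ has the sign of
\[
B=\frac{(n-2)(n-k^2+1)}{u(4k+n+4)}.
\]
If $c>0$ and $Q_{2k+3}\ge0$, both terms in \eqref{eq:V-even} are positive,
by \eqref{eq:B} and Lemma~\ref{lem:parameter}. So \eqref{eq:hypothesis} is
equivalent to $\Delta_{2k+3}\ge0$. By \eqref{eq:first-odd},
\[
\Delta_{2k+3}=1+\frac{k(k-1)}{u}+c^2-\frac{(2k+3)(k+1)}{4k+n+2},
\]
and this is the difference of the two sides of \eqref{eq:even-criterion}.
For $n\ge k^2+4$, the numerator in \eqref{eq:even-criterion} is at most
$2k-2-n<0$. At $c=\gamma_k=k/u$, we have
\[
\Delta_{2k+3}=\frac{(n-k^2-2)(n-2)(n+2k-1)}{u^2(4k+n+2)}.
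\]
The remaining assertions follow because $\Delta_{2k+3}$ increases strictly
with $c$.
\end{proof}

\end{document}
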